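\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Stability of modes in a nonlinear beam equation]
{Stability of modes in a nonlinear beam equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battisti, Berchio, Ferrero and Gazzola classified the linear stability of one nonlinear
mode of the Woinowsky-Krieger beam with respect to another, at low and high energies and
for every amount of compression. We give a short proof of this classification. It rests on
a Sturm comparison, three rows of a recurrence, and the trace of a product of two
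$2\times2$ matrices. The proof also gives their conjecture on stability with respect to
lower modes and removes an arithmetic assumption. At two resonances of the buckled beam
the classification has to be corrected, and we determine what happens there.
\end{abstract}

\maketitle

\section{Introduction}

A beam with immovable ends is stretched whenever it bends. Woinowsky-Krieger \cite{WK} and
Burgreen \cite{Bu} accounted for this effect through a nonlocal term in the Euler-Bernoulli
equation. For a hinged beam with no external load, and in normalized units, their model is
\begin{equation}\label{beam}
\left\{\begin{array}{ll}
u_{tt}+u_{xxxx}+\Big[P-\frac2\pi\|u_x\|^2_{L^2(0,\pi)}\Big]u_{xx}=0\quad
 & x\in(0,\pi),\ t>0,\\
u=u_{xx}=0 & x\in\{0,\pi\},\ t>0,
\end{array}\right.
\end{equation}
where $P\in\R$ is the axial compression. Problem \eqref{beam} has time-periodic solutions
with a single spatial frequency $m$. Whether such a solution passes energy to another
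frequency $n$ is decided, in the linear approximation, by a Hill equation.

The main result of Battisti, Berchio, Ferrero and Gazzola \cite{BBFG} is a classification of
the stability of this equation according to the order of $P$, $m^2$, $n^2$. It is spread
over eight theorems and collected in \cite[Table 1]{BBFG}. Its proof uses the criteria of
Zhukovskii and Li-Zhang, estimates of elliptic integrals, an eight-step expansion of a
monodromy matrix, and a theorem of Cazenave and Weissler \cite{CW}. For $P=0$, Gasparetto
and Gazzola \cite{GG} located the first resonance tongue and obtained stability at all
energies when $n<m$. Marchionna and Panizzi \cite{MP} expanded the tongues for a general
class of coupled oscillators at small energies, by the Poincar\'e-Lindstedt method.

Here we prove the classification using only the elementary theory of linear differential
equations. There are three arguments.

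When $P\le n^2<m^2$, stability depends on the signs of four numbers. We find them by
comparison with the mode and with its derivative. This replaces the estimates of elliptic
integrals, as well as the restriction $n\le\frac{21}{22}m$ that they require. That the mode
itself marks the edge of the first tongue already appears in \cite{GG}.

When $n>m$ and the energy is low, we take the phase of the oscillation as independent
variable. The Hill equation then has period $\pi$ and coefficients that are linear in a
small parameter, so that neither the mode nor its period has to be expanded. The same
equation serves for the straight beam and for the buckled one. It is Ince's trigonometric
form of the Lam\'e equation, see \cite{In} and \cite[Chapter VII]{MW}. Reading the tongues
off a Fourier recurrence is also classical, see \cite{LK,MP}.

When the energy is large, the trace of the monodromy matrix has an explicit limit. The
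formula and the reduction to a hypergeometric equation are due to Yoshida \cite{Yo}. We
include a proof, so that the result of \cite{CW} is obtained rather than quoted.

One assertion of \cite{BBFG} cannot be recovered as stated. Part (i) of Theorems 14 and 16
there is false at the first resonance and, for some ratios $n/m$, at the second one.
Theorem \ref{nonconvex} proves that assertion in all the remaining cases and proves
instability in these. Results of \cite{BBFG} are numbered as in the arXiv version.

\section{Nonlinear modes}

Fix positive integers $m\ne n$ and put
$$\nu:=m^2-P,\qquad\gamma:=\frac{n^2}{m^2}.$$
The function $\Theta_m(t)\sin(mx)$ solves \eqref{beam} if and only if
$\ddot\Theta_m+m^2\nu\,\Theta_m+m^4\Theta_m^3=0$, and then $\Theta_m$ is called a
\emph{nonlinear mode}. The rescaled mode $w(t):=m\,\Theta_m(t/m)$ satisfies
\begin{equation}\label{duffing}
\ddot w+(\nu+w^2)w=0,\qquad \frac{\dot w^2}2+\frac{\nu w^2}2+\frac{w^4}4\equiv E,
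\end{equation}
where $E$ is the energy denoted by $E_{\Theta_m}$ in \cite{BBFG}. Its least possible value
is $\overline E=0$ if $\nu\ge0$ and $\overline E=-\nu^2/4$ if $\nu<0$. We always assume that
$E>\overline E$ and $E\ne0$. Then $w$ is periodic and nonconstant, and it changes sign
exactly when $E>0$. Its amplitude $A=\max|w|$ is given by
\begin{equation}\label{amplitude}
A^2=-\nu+\sqrt{\nu^2+4E}.
\end{equation}
We denote by $\tau$ the least period of $w^2$. No formula for $\tau$ will be needed.

\section{Stability of the nonlinear modes}

\subsection{Linear stability}
Linearizing \eqref{beam} at $\Theta_m(t)\sin(mx)$ in the direction $\sin(nx)$ gives
$\ddot\xi+n^2(n^2-P+m^2\Theta_m^2)\xi=0$. In the rescaled time this is
\begin{equation}\label{hill}
\ddot\xi+q(t)\xi=0,\qquad q:=\gamma\,(n^2-P+w^2).
\end{equation}
We adopt the notion of stability used in \cite{BBFG}.

\begin{definition}
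The mode $\Theta_m$ is {\bf linearly stable} with respect to $\Theta_n$ if all the solutions
of \eqref{hill} are bounded, and {\bf linearly unstable} otherwise.
\end{definition}

Below we simply say that $\Theta_m$ is stable or unstable. As in \cite{BBFG}, the cases are
named after the shape of the potential energy of the two modes near the origin.

\subsection{The convex case}
This is the case $P\le\min\{m^2,n^2\}$. We do not need $P\ge0$.

\begin{theorem}\label{convex}\
\begin{itemize}
\item[(i)] If $P\le n^2<m^2$, then $\Theta_m$ is stable for every $E>0$.
\item[(ii)] If $P<m^2<n^2$, there exists $E_1>0$ such that $\Theta_m$ is stable for
$0<E<E_1$.
\end{itemize}
\end{theorem}

Statement (i) contains Theorems 4 and 6 and Corollary 7 of \cite{BBFG}, and it proves
Conjecture 5 there. For $P=0$ it is due to \cite{GG}.

\subsection{The saddle point and local maximum cases}
When $P>\min\{m^2,n^2\}$, the two geometries can be treated together. Let
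$\gamma_*:=\frac3{10}(\sqrt{41}-1)\approx1.621$ be the positive root of
$5\gamma^2+3\gamma-18$.

\begin{theorem}\label{nonconvex}\
\begin{itemize}
\item[(i)] If $n<m$ and $P>n^2$, then $\Theta_m$ is unstable whenever
$$\overline E<E\le\frac{(m^2-n^2)^2-(P-m^2)^2}4,\qquad E\ne0.$$
\item[(ii)] If $m<n$ and $P>m^2$, let
$$L:=\frac nm\sqrt{\frac{2(n^2-m^2)}{P-m^2}}.$$
There exists $E_1\in(\overline E,0)$ such that, for $\overline E<E<E_1$, the mode $\Theta_m$
is unstable if
\begin{equation}\label{exceptions}
L=1,\qquad\mbox{or}\qquad L=2\ \mbox{ and }\ \gamma\in(\gamma_*,3)\cup(6,\infty),
\end{equation}
and stable in every other case.
\end{itemize}
\end{theorem}

The range of energies in (i) is never empty. In \cite{BBFG}, stability in (ii) is asserted
whenever $L\notin\N$, or $L\in\N$ and a certain quartic polynomial in $L$ does not vanish.
The latter condition, checked there numerically for $n\le5000$, is always satisfied. On the
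other hand, the cases \eqref{exceptions} do occur and have to be excluded. See
Section \ref{appendix} for both points.

\subsection{Large energies}
With $k$ running over $0,1,2,\dots$, let
$$I_S:=\bigcup_k\big(k(2k+1),(k+1)(2k+1)\big),\qquad
I_U:=\bigcup_k\big((k+1)(2k+1),(k+1)(2k+3)\big).$$

\begin{theorem}\label{large}
Let $P\in\R$ and $\gamma\in I_S\cup I_U$. There exists $E_2>0$ such that, for $E>E_2$, the
mode $\Theta_m$ is stable if $\gamma\in I_S$ and unstable if $\gamma\in I_U$.
\end{theorem}

Since $(0,1)\subset I_S$, this gives stability at large energies whenever $n<m$.
Table \ref{summary} shows how the three theorems cover the classification.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Low energy & High energy & Theorem in \cite{BBFG} & Theorem here\\
\hline
$P\le n^2<m^2$ & S & S & 4, 6 & \ref{convex}(i)\\
$n^2<P\le m^2$ & I & S & 13 & \ref{nonconvex}(i), \ref{large}\\
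$n^2<m^2<P$ & I & S & 15 & \ref{nonconvex}(i), \ref{large}\\
$P<m^2<n^2$ & S & I/S & 8 & \ref{convex}(ii), \ref{large}\\
$P=m^2<n^2$ & -- & I/S & 9 & \ref{large}\\
$m^2<P\le n^2$ & S$^*$ & I/S & 14 & \ref{nonconvex}(ii), \ref{large}\\
$m^2<n^2<P$ & S$^*$ & I/S & 16 & \ref{nonconvex}(ii), \ref{large}\\
\hline
\end{tabular}
\end{center}
\caption{S: stable. I: unstable. I/S: according to whether $\gamma\in I_U$ or
$\gamma\in I_S$. S$^*$: stable except under \eqref{exceptions}. The dash marks a case on
which nothing is proved, here or in \cite{BBFG}.}\label{summary}
\end{table}

\section{The Hill equation in the phase variable}

Let $D$ be the trace of the monodromy matrix of \eqref{hill} over the period $\tau$. It does
not depend on the origin of time. By Floquet's theorem, \eqref{hill} is stable if $|D|<2$
and unstable if $|D|>2$.

Place the origin at a maximum point of $w^2$ or at a zero of $w$, so that $q$ is even. Let
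$c$ and $s$ be the solutions with $c(0)=\dot s(0)=1$ and $\dot c(0)=s(0)=0$, and let $\Phi$
be their fundamental matrix. Since $c$ is even and $s$ is odd, the monodromy matrix
$\Phi(\tau/2)\Phi(-\tau/2)^{-1}$ has trace $D=2(c\dot s+\dot cs)(\tau/2)$. Together with
$c\dot s-\dot cs=1$, this gives the classical identity
\begin{equation}\label{signs}
D^2-4=16\,(c\,\dot c\,s\,\dot s)(\tau/2).
\end{equation}

\begin{lemma}\label{phase}
A change of the independent variable, which takes the period $\tau$ to $\pi$, turns
\eqref{hill} into
\begin{equation}\label{ince}
(1+a\cos2\phi)\,\xi''-a\sin2\phi\;\xi'+(\lambda+2\gamma a\cos2\phi)\,\xi=0,
\end{equation}
where $0<a<1$ and
\begin{align}
a&=\frac{A^2}{4\nu+3A^2},&\lambda&=\gamma\,\frac{4(n^2-P)+2A^2}{4\nu+3A^2}
 &&\mbox{if }E>0,\label{positive}\\
a&=\frac{\sqrt{\nu^2+4E}}{|\nu|},&\lambda&=\frac{2\gamma(n^2-m^2)}{P-m^2}
 &&\mbox{if }E<0.\label{negative}
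\end{align}
\end{lemma}

\begin{proof}
Put $\omega^2=\nu+\frac34A^2$ if $E>0$, and $\omega^2=|\nu|/2$ if $E<0$. In both cases
$\omega^2>0$ and $0<a<1$, because $A^2+2\nu>0$ when $E>0$. Define $\phi(t)$ by
$$\dot\phi=\omega\sqrt{1+a\cos2\phi},\qquad\phi(0)=0.$$
The energy identity in \eqref{duffing} reads
$$2\dot w^2=(A^2-w^2)(A^2+2\nu+w^2)\quad(E>0),\qquad
2\dot w^2=\nu^2a^2-(w^2+\nu)^2\quad(E<0).$$
It is satisfied by $A\cos\phi$ in the first case and by $\sqrt{|\nu|(1+a\cos2\phi)}$ in the
second. These functions have isolated critical points, so they solve \eqref{duffing}. Hence
they agree with $\pm w$ up to a translation of time. Thus
$$w^2=\mu+2a\omega^2\cos2\phi,$$
with $\mu=A^2/2$ or $\mu=|\nu|$, respectively. Since $\ddot\phi=-a\omega^2\sin2\phi$,
dividing \eqref{hill} by $\omega^2$ gives \eqref{ince} with
$\lambda=\gamma(n^2-P+\mu)/\omega^2$.
\end{proof}

For any $|a|<1$ and $\lambda\in\R$, the same substitution turns \eqref{ince} into an even
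Hill equation. We may therefore regard $D=D(a,\lambda)$ as a continuous function on
$(-1,1)\times\R$. Since $D(0,\ell^2)=2\cos\pi\ell$, we see that
\begin{equation}\label{nonresonant}
\mbox{if $\ell>0$ is not an integer, \eqref{ince} is stable for $(a,\lambda)$ near
$(0,\ell^2)$.}
\end{equation}
The next lemma deals with the integers.

\begin{lemma}\label{tongues}
Let $\ell\ge1$ be an integer. There are analytic functions $\lambda_\pm(a)$ such that, for
$(a,\lambda)$ near $(0,\ell^2)$, equation \eqref{ince} is stable if
$(\lambda-\lambda_+)(\lambda-\lambda_-)>0$ and unstable if this product is negative.
Moreover,
$$\lambda_\pm=1\mp\gamma a+O(a^2)\quad(\ell=1),\qquad
\lambda_\pm=\ell^2+\kappa_\pm a^2+O(a^3)\quad(\ell\ge2),$$
where
\begin{align}
&\kappa_+=\frac{5\gamma^2+3\gamma-18}{12},\qquad
 \kappa_-=-\frac{(\gamma-3)(\gamma-6)}{12}&&\mbox{if }\ell=2,\label{kappa2}\\
&\kappa_+=\kappa_-=\frac{(2\gamma+\ell^2-1)^2-(\ell^2-1)(4\ell^2-1)}{8(\ell^2-1)}
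 &&\mbox{if }\ell\ge3.\label{kappa3}
\end{align}
\end{lemma}

\begin{proof}
Let now $c$ and $s$ be the even and odd solutions of \eqref{ince} with $c(0)=s'(0)=1$. Put
$F_+=(cc')(\pi/2)$ and $F_-=(ss')(\pi/2)$. These are analytic functions of $(a,\lambda)$,
and by \eqref{signs} the product $F_+F_-$ has the sign of $D^2-4$. At $a=0$,
$$F_+=-\frac{\sqrt\lambda}2\,\sin(\pi\sqrt\lambda),\qquad
F_-=\frac1{2\sqrt\lambda}\,\sin(\pi\sqrt\lambda).$$
Both have a simple zero at $\lambda=\ell^2$, with slopes of opposite signs. By the implicit
function theorem, near $(0,\ell^2)$ the function $F_\pm$ vanishes on an analytic curve
$\lambda=\lambda_\pm(a)$, and $F_+F_-$ has the sign of
$-(\lambda-\lambda_+)(\lambda-\lambda_-)$. This proves the first statement.

On $\lambda=\lambda_+(a)$ the solution $c$ is even or odd about $\pi/2$, and hence
$2\pi$-periodic. The same holds for $s$ on $\lambda=\lambda_-(a)$. Write a multiple of this
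solution as $\sum_{j\in\Z}b_je^{ij\phi}$ with $b_\ell=1$. The coefficients $b_j$ are
analytic in $a$, and at $a=0$ the solution is proportional to $\cos\ell\phi$ or to
$\sin\ell\phi$. Therefore
$$b_{-\ell}=\pm1,\qquad b_j=O(a)\quad\mbox{if }|j|\ne\ell.$$
With $g_j:=\gamma-\frac12j(j+1)$, equation \eqref{ince} becomes
\begin{equation}\label{recurrence}
(j^2-\lambda)\,b_j=a\,(g_{j-2}\,b_{j-2}+g_{j+1}\,b_{j+2})\qquad(j\in\Z).
\end{equation}
If $\ell=1$, the row $j=1$ gives $1-\lambda_\pm=\pm\gamma a+O(a^2)$. If $\ell\ge2$, the rows
$j=\ell+2$ and $j=\ell-2$ give
$$b_{\ell+2}=\frac{g_\ell}{4(\ell+1)}\,a+O(a^2),\qquad
b_{\ell-2}=-\theta\,\frac{g_{\ell-1}}{4(\ell-1)}\,a+O(a^2).$$
Here $\theta=1$ if $\ell\ge3$, since then $b_{\ell-4}=O(a)$. If $\ell=2$, then
$\theta=1\pm1$, since $b_{-2}=\pm1$ and $g_{-2}=g_1$. The row $j=\ell$ now yields the
expansion of $\lambda_\pm$, with
$$4\kappa_\pm=\theta\,\frac{g_{\ell-2}\,g_{\ell-1}}{\ell-1}
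-\frac{g_\ell\,g_{\ell+1}}{\ell+1}.$$
For $\ell=2$ the right hand side is
$\theta\gamma(\gamma-1)-\frac13(\gamma-3)(\gamma-6)$, which gives \eqref{kappa2}. For
$\ell\ge3$ we use $g_{r-1}g_r/r=\gamma^2/r-\gamma r+(r^3-r)/4$ with $r=\ell\mp1$. The right
hand side is then $2\gamma^2/(\ell^2-1)+2\gamma-\frac32\ell^2$, which gives \eqref{kappa3}.
\end{proof}

\section{Proof of Theorem \ref{convex}}

(i) Let $w(0)=0$, $\dot w(0)>0$ and $h=\tau/2$. Then $\dot w>0$ on $[0,h)$ and
$\dot w(h)=0$. The assumptions give
$$0\le q<\nu+w^2.$$
We determine the signs of the four factors in \eqref{signs}.

The function $v=\dot w$ solves $\ddot v+(\nu+3w^2)v=0$, with $\dot v(0)=0$. If $c$ had a
first zero $t_0\in(0,h]$, we would obtain the contradiction
$$0\ge\dot c(t_0)v(t_0)=\big[\dot cv-c\dot v\big]_0^{t_0}
=\int_0^{t_0}(\nu+3w^2-q)\,cv\,dt>0.$$
Thus $c>0$ on $[0,h]$. Since $s/c$ has derivative $c^{-2}$, also $s>0$ on $(0,h]$. Finally,
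$$\dot c(h)=-\int_0^hqc\,dt<0,\qquad
\dot s(h)w(h)=\big[\dot sw-s\dot w\big]_0^h=\int_0^h(\nu+w^2-q)\,sw\,dt>0.$$
Exactly one factor in \eqref{signs} is negative and the others are positive, so $|D|<2$.

\smallskip
(ii) Here $\nu>0$, so that $a\downarrow0$ as $E\downarrow0$. Define $\ell>0$ by
$\ell^2=\gamma(n^2-P)/\nu$, and note that $\ell^2>\gamma>1$. By \eqref{positive},
$$\lambda=\ell^2-(3\ell^2-2\gamma)\,a.$$
If $\ell$ is not an integer, we apply \eqref{nonresonant}. Otherwise $\ell\ge2$ and
$\lambda_\pm=\ell^2+O(a^2)$. Since $3\ell^2>2\gamma$, we have $\lambda<\lambda_\pm$ for small
$a>0$, and Lemma \ref{tongues} gives stability.\qed

\section{Proof of Theorem \ref{nonconvex}}

(i) By \eqref{amplitude}, the upper bound on $E$ means that $A^2\le P-n^2$. Then $q\le0$, so
the solution $s$ is convex as long as it is nonnegative. Hence $s(t)\ge t$ for all $t\ge0$,
and $s$ is unbounded.

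\smallskip
(ii) By \eqref{negative}, we have $\lambda=L^2$ for all $E\in(\overline E,0)$, and
$a\downarrow0$ as $E\downarrow\overline E$. If $L$ is not an integer, we apply
\eqref{nonresonant}. Otherwise we apply Lemma \ref{tongues} with $\ell=L$.

If $L=1$, then $\lambda_+<1<\lambda_-$ for small $a>0$, and $\Theta_m$ is unstable. If
$L\ge2$, then
$$(\lambda-\lambda_+)(\lambda-\lambda_-)=\kappa_+\kappa_-\,a^4+O(a^5),$$
and it remains to find the sign of $\kappa_+\kappa_-$.

Let $L=2$. Being the square of a rational number, $\gamma$ differs from $\gamma_*$, $3$ and
$6$. By \eqref{kappa2}, the product $\kappa_+\kappa_-$ is negative if
$\gamma\in(\gamma_*,3)\cup(6,\infty)$ and positive otherwise.

Let $L\ge3$. Since
\begin{equation}\label{squares}
(2L^2-2)^2<(L^2-1)(4L^2-1)<(2L^2-1)^2,
\end{equation}
the integer in the middle is not the square of a rational number. By \eqref{kappa3} we get
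$\kappa_+=\kappa_-\ne0$, so that $\kappa_+\kappa_->0$.\qed

\section{Proof of Theorem \ref{large}}

As $E\to\infty$, \eqref{positive} gives $(a,\lambda)\to(\frac13,\frac23\gamma)$. These are
the values that the substitution of Lemma \ref{phase} produces when $\nu$ and $n^2-P$ are
both replaced by $0$. Hence $D\to D_\infty$, where $D_\infty$ is the trace of the monodromy
matrix of
\begin{equation}\label{limit}
\ddot\eta+\gamma y^2\eta=0,\qquad\mbox{where}\quad
\ddot y+y^3=0,\quad y(0)=0,\quad\dot y(0)=\tfrac1{\sqrt2}.
\end{equation}

\begin{lemma}[Yoshida \cite{Yo}]\label{trace}
We have $D_\infty=2\sqrt2\,\cos\big(\frac\pi4\sqrt{1+8\gamma}\,\big)$.
\end{lemma}

\begin{proof}
In this proof $\tau$, $c$ and $s$ refer to \eqref{limit}, so that
$D_\infty=c(\tau)+\dot s(\tau)$. Since $2\dot y^2=1-y^4$, the function $z=y^4$ maps
$(0,\tau/2)$ diffeomorphically onto $(0,1)$, and
$$\dot z^2=8y^2z(1-z),\qquad\ddot z=y^2(6-10z).$$
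Writing $\eta(t)=f(z)$, we obtain the hypergeometric equation
$$8z(1-z)f''+(6-10z)f'+\gamma f=0.$$
We continue its solutions analytically along simple positive loops around $z=0$ and $z=1$.
Let $M_0$ and $M_1$ be the resulting matrices in the basis $c,s$.

For complex $t$ near $0$, uniqueness gives $y(it)=iy(t)$, $c(it)=c(t)$ and $s(it)=is(t)$.
Since $z$ vanishes to fourth order at $t=0$, the loop around $z=0$ replaces $t$ by $it$.
Thus $M_0={\rm diag}(1,i)$.

The function $1-z$ is even about $t=\tau/2$ and has a double zero there, so the loop around
$z=1$ replaces $t$ by $\tau-t$. We have
$$c(\tau-t)=c(\tau)c(t)-\dot c(\tau)s(t),\qquad s(\tau-t)=s(\tau)c(t)-\dot s(\tau)s(t),$$
so the diagonal entries of $M_1$ are $c(\tau)$ and $-\dot s(\tau)$. The solutions that are
even and odd about $\tau/2$ show that $M_1$ has eigenvalues $1$ and $-1$. Hence
$c(\tau)=\dot s(\tau)=D_\infty/2$, and
$${\rm tr}(M_0M_1)=c(\tau)-i\dot s(\tau)=(1-i)\,\frac{D_\infty}2.$$

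The two loops together are homotopic to a large positively oriented circle. The point
$z=\infty$ is a regular singular point. Its indicial equation, obtained by inserting
$f=z^\rho$, is $8\rho^2+2\rho-\gamma=0$, with roots
$\rho_\pm=\frac18(-1\pm\sqrt{1+8\gamma})$. The eigenvalues of $M_0M_1$ are therefore
$e^{2\pi i\rho_\pm}$, whether or not logarithms occur (see \cite[Chapter 4]{CL}). Thus
$$(1-i)\,\frac{D_\infty}2=2e^{-i\pi/4}\cos\Big(\frac\pi4\sqrt{1+8\gamma}\Big),$$
and the lemma follows from $1-i=\sqrt2\,e^{-i\pi/4}$.
\end{proof}

Now $\gamma\in I_S$ means that $\sqrt{1+8\gamma}\in(4k+1,4k+3)$ for some $k$, and then
$|D_\infty|<2$. Similarly, $\gamma\in I_U$ means that $\sqrt{1+8\gamma}\in(4k+3,4k+5)$ for
some $k$, and then $|D_\infty|>2$. The same strict inequalities hold for $|D|$ when $E$ is
large, which proves Theorem \ref{large}.\qed

\section{Appendix: complements}\label{appendix}

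Nothing in this section is used in the proofs.

\subsection{The arithmetic assumption}
For $L\in\N$, Theorems 14 and 16 of \cite{BBFG} assume that
$$3m^4L^4-(3m^4+4n^2m^2)L^2+4n^2m^2-4n^4\ne0.$$
The left hand side equals $m^4\big[(L^2-1)(4L^2-1)-(2\gamma+L^2-1)^2\big]$. It is $-4n^4$
for $L=1$, and it is nonzero for $L\ge2$ by \eqref{squares}. So the assumption always holds.

\subsection{The first two resonances}
If $m=1$, $n=2$ and $P=25$, then $m^2<n^2<P$ and $L=1$. If $m=3$, $n=4$ and $P=137/9$, then
$m^2<P\le n^2$, $L=2$ and $\gamma=16/9\in(\gamma_*,3)$. By Theorem \ref{nonconvex}, in both
examples $\Theta_m$ is unstable for all energies slightly above $\overline E$. They are
counterexamples to Theorem 16(i) and Theorem 14(i) of \cite{BBFG}, respectively.

The discrepancy arises in two steps of the proof given there. Step 3 divides by a quantity
that vanishes when $L=1$. Step 7 takes the second order correction of the angle to be the
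same for the even and the odd solution, which amounts to $\kappa_+=\kappa_-$ and fails when
$L=2$.

The expansions of Lemma \ref{tongues} at these two resonances can be tested against exact
solutions of \eqref{ince}. For $\gamma=1$, the functions $\cos\phi$ and $\sin\phi$ are
solutions when $\lambda=1-a$ and $\lambda=1+a$, respectively. For $\gamma=3$, the function
$\sin2\phi$ is a solution when $\lambda=4$, and $\cos2\phi-2a/\lambda$ is a solution when
$\lambda=2+2\sqrt{1+3a^2}$. This agrees with the values $\kappa_-=0$ and $\kappa_+=3$ given
by \eqref{kappa2}.

\end{document}
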